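\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
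\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}

\title[Invariant tori of the cubic Szeg\H{o} equation]{Positive Hankel operators and the regularity of invariant tori of the cubic Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generic invariant tori of the cubic Szeg\H{o} equation on the circle are labelled by strictly decreasing sequences $\{\lambda_r\}$ of singular values. G\'erard and Grellier asked whether the torus with $\lambda_r=\gamma^r$, and more generally any torus with $\lambda_{r+1}\leq\gamma\lambda_r$, consists of analytic functions for every $\gamma<1$. We prove that it does, that no other infinite-dimensional generic torus does, and we find the exact radius of analyticity. For every $s>1/2$ we also compute, up to constants depending only on $s$, the supremum of the $H^s$ norm over an arbitrary such torus. For solutions with rationally independent frequencies, this gives a necessary and sufficient condition for boundedness in $H^s$. The proofs attach to the torus a positive integral Hankel operator of Kronig--Penney type, which we study in the logarithmic variable, following Pastur and Pushnitski.
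\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec.a}

\subsection{The cubic Szeg\H{o} equation and its tori}
Let $L^2_+$ be the Hardy space of the unit circle and let $\Pi$ be the orthogonal projection onto it. We denote by $H^s_+$ the space of functions $u(z)=\sum_{m\geq0}\widehat u(m)z^m$ with finite norm
\[
\norm{u}_s^2=\sum_{m=0}^\infty(m+1)^{2s}\abs{\widehat u(m)}^2 .
\]
The \emph{cubic Szeg\H{o} equation}
\begin{equation}
\ii\partial_tu=\Pi(\abs{u}^2u)
\label{eq:a1}
\end{equation}
was introduced by G\'erard and Grellier \cite{GG10} as a model of Hamiltonian evolution without dispersion. It has a global flow on $H^s_+$ for each $s\geq1/2$.

Let $S$ be the operator of multiplication by $z$ in $L^2_+$. For $u\in H^{1/2}_+$, consider the anti-linear Hilbert--Schmidt Hankel operators
\[
H_uf=\Pi(u\overline f),\qquad K_u=S^*H_u=H_uS .
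\]
Their squares are linear, positive semi-definite and related by
\begin{equation}
K_u^2=H_u^2-\jap{\cdot,u}u .
\label{eq:a2}
\end{equation}
The eigenvalues of both squares are conserved by \eqref{eq:a1}.

Let $\lambda=\{\lambda_r\}_{r\geq1}$ be a strictly decreasing, square summable sequence of positive numbers. We call them \emph{actions} and write
\[
\rho_j=\lambda_{2j-1},\qquad\sigma_j=\lambda_{2j}.
\]
Let $\calT(\lambda)$ be the set of all $u\in H^{1/2}_+$ such that the positive eigenvalues of $H_u^2$ and $K_u^2$, counted with multiplicity, are $\{\rho_j^2\}$ and $\{\sigma_j^2\}$ respectively. We use the same notation for finite sequences of even length. The following known statement explains why $\calT(\lambda)$ is called a torus.

\begin{proposition}[{\cite[Theorems 1.1 and 1.2]{GG12}, \cite[Theorem 2]{GG17}}]\label{prp:GG}
Let $u\in\calT(\lambda)$ and let $u_j$, $u_j'$ be the orthogonal projections of $u$ onto $\Ker(H_u^2-\rho_j^2)$ and $\Ker(K_u^2-\sigma_j^2)$. These vectors are non-zero, and the relations
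\begin{equation}
H_uu_j=\rho_j\ee^{\ii\psi_{2j-1}}u_j,\qquad K_uu_j'=\sigma_j\ee^{\ii\psi_{2j}}u_j'
\label{eq:a3}
\end{equation}
define the \emph{angles} $\psi_r\in\bbR/2\pi\bbZ$ of $u$.
\begin{enumerate}[\rm (i)]
\item
The map $u\mapsto\{\psi_r\}$ is a homeomorphism of $\calT(\lambda)$, with the topology of $H^{1/2}_+$, onto the product of circles.
\item
If $\lambda$ is infinite, the function $u^{(n)}$ with the actions and angles $\{\lambda_r,\psi_r\}_{r\leq2n}$ converges to $u$ in $H^{1/2}_+$ as $n\to\infty$.
\item
The flow of \eqref{eq:a1} acts on $\calT(\lambda)$ by $\psi_r\mapsto\psi_r+t\lambda_r^2$.
\end{enumerate}
\end{proposition}

(The even angles in \cite{GG12} have the opposite sign.) We denote by $u_+$ the point of $\calT(\lambda)$ with all angles equal to zero, and call it the \emph{positive point}.

\begin{example}[Two actions]
The torus with the actions $\rho>\sigma$ consists of the functions
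\[
u(z)=\frac{\rho^2-\sigma^2}{\rho\ee^{\ii\psi_1}-z\sigma\ee^{\ii\psi_2}} .
\]
Put $\varkappa=(\rho+\sigma)/(\rho-\sigma)$. The radius of convergence of $u$ is $(\varkappa+1)/(\varkappa-1)$, and $\norm{u}_s^2$ is comparable to $\rho^2\varkappa^{2s-1}$. Our two theorems extend these two formulas to infinitely many actions.
\end{example}

\subsection{The regularity problem}
The conservation laws of \eqref{eq:a1} do not control any norm $\norm{u}_s$ with $s>1/2$. In fact, Baire generic smooth solutions are unbounded in all these norms \cite[Theorem 1]{GG17}. Analytic solutions remain analytic \cite{GGT}, but the general lower bound on the width of the domain of analyticity obtained there tends to zero with time. It is therefore natural to ask which tori consist of regular functions.

This question is the subject of \cite{GG19}. It is shown there that smooth and irregular functions coexist on generic tori, and that small gaps between consecutive actions produce irregular points. In the opposite direction, \cite{GG19} contains two results.
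\begin{itemize}
\item
If $\lambda_{r+1}\leq\gamma\lambda_r$ for all $r$ with a \emph{sufficiently small} $\gamma$, then all points of $\calT(\lambda)$ are analytic \cite[Theorem 3]{GG19}.
\item
If $\lambda_r=\gamma^r$ with any $\gamma<1$, then the \emph{special} points with angles $\psi_r$ proportional to $r$ are analytic \cite[Theorem 4]{GG19}.
\end{itemize}
Here \emph{analytic} means that the radius of convergence is greater than one. The main open problem stated in \cite[Section 1.4]{GG19} is whether the first result holds for every $\gamma<1$, and in particular whether the whole \emph{geometric torus} $\calT(\{\gamma^r\})$ consists of analytic functions. To our knowledge this problem has remained open, and no necessary and sufficient condition was known for a torus to lie in any of the spaces $H^s_+$ with $s>1/2$, in $C^\infty$, or in the analytic class.

\subsection{A positive Hankel operator attached to a torus}
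For a sequence of actions $\lambda$, we define the \emph{couplings}
\begin{equation}
\varkappa_j=\prod_{r\not=2j-1}\Abs{\frac{\rho_j+\lambda_r}{\rho_j-\lambda_r}}>1 .
\label{eq:a4}
\end{equation}
They are all finite if $\sum\lambda_r<\infty$, and all infinite otherwise. Consider, at first formally, the operator
\begin{equation}
\bH=\sum_j\varkappa_j\jap{\cdot,\phi_j}\phi_j\quad\text{in }L^2(\bbR_+),\qquad\phi_j(t)=\sqrt{2\rho_j}\,\ee^{-\rho_jt}.
\label{eq:a5}
\end{equation}
This is the positive integral Hankel operator with the kernel function $\sum_j2\varkappa_j\rho_j\ee^{-\rho_jt}$.

We treat $\bH$ in the way proposed by Pastur and Pushnitski \cite{PP}. After an exponential change of variable, dilations become translations and the unit vectors $\phi_j$ become translates of a single profile by $\xi_j=-\log\rho_j$. Thus $\bH$ is an operator of their Kronig--Penney--Hankel type, with the ``potential'' $\Sigma=2\sum_j\varkappa_j\delta_{\xi_j}$. We write $\bH=L^*L$, where $(Lf)_j=\sqrt{\varkappa_j}\jap{f,\phi_j}$, and interchange the factors. This gives the Gram matrix $G=LL^*$,
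\begin{equation}
G_{jk}=\sqrt{\varkappa_j\varkappa_k}\,\sech\frac{\xi_j-\xi_k}{2}=\frac{2\sqrt{\varkappa_j\rho_j\varkappa_k\rho_k}}{\rho_j+\rho_k}.
\label{eq:a6}
\end{equation}
The local size of the potential is measured by
\begin{equation}
\Lambda_i=\sum_{j\in I_i}\varkappa_j,\qquad I_i=\{j:2^{-i-1}<\rho_j\leq2^{-i}\},\qquad i\in\bbZ .
\label{eq:a7}
\end{equation}

\subsection{Main results}
In this subsection $\lambda$ is any infinite sequence of actions. Let $\norm{G}$ be the norm of $G$ in $\ell^2$, and put
\[
b(\lambda)=\frac{\norm{G}-1}{\norm{G}+1},
\]
with $b(\lambda)=1$ if $G$ is unbounded or the couplings are infinite. Let $\vartheta(q)=\sum_{m\in\bbZ}q^{m^2}$. Our first theorem solves the problem of \cite{GG19}.

\begin{theorem}\label{thm:A}
\begin{enumerate}[\rm (i)]
\item
Every $u\in\calT(\lambda)$ satisfies
\[
\abs{\widehat u(m)}\leq\lambda_1b(\lambda)^m,\qquad m\geq0 .
\]
The radius of convergence of $u_+$ is exactly $1/b(\lambda)$.
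\item
The torus $\calT(\lambda)$ consists of analytic functions if and only if
\begin{equation}
\sup_{r}\lambda_{r+1}/\lambda_r<1 .
\label{eq:a8}
\end{equation}
\item
If $\lambda_{r+1}\leq\gamma\lambda_r$ for all $r$, where $0<\gamma<1$, then
\[
b(\lambda)\leq\frac{\vartheta(\gamma)^2-\vartheta(-\gamma)^2}{\vartheta(\gamma)^2+\vartheta(-\gamma)^2}<1,
\]
and the first inequality is an equality for $\lambda_r=\gamma^r$.
\end{enumerate}
\end{theorem}

The second theorem deals with Sobolev norms. For $s>1/2$, we set
\[
W_s(\lambda)=\sum_{i\in\bbZ}4^{-i}\Lambda_i^{2s-1}\in(0,\infty].
\]
For example, $W_1(\lambda)$ is comparable to $\sum_j\rho_j^2\varkappa_j$.

\begin{theorem}\label{thm:B}
For every $s>1/2$ there are positive constants $c_s$, $C_s$, independent of $\lambda$, such that
\[
\boxed{c_sW_s(\lambda)\leq\norm{u_+}_s^2\leq\sup_{u\in\calT(\lambda)}\norm{u}_s^2\leq C_sW_s(\lambda).}
\]
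In particular, $\calT(\lambda)\subset H^s_+$ if and only if $W_s(\lambda)<\infty$. In this case $\calT(\lambda)$ is compact in $H^s_+$.
\end{theorem}

Thus the positive point is always the least regular point of its torus.

\begin{corollary}\label{crl:exp}
We have
\[
\sup\{s\geq\tfrac12:\calT(\lambda)\subset H^s_+\}=\frac12+\liminf_{j\to\infty}\frac{\log(1/\rho_j)}{\log\varkappa_j}.
\]
In particular, $\calT(\lambda)\subset C^\infty$ if and only if $\log\varkappa_j=o(\log(1/\rho_j))$.
\end{corollary}

\begin{corollary}\label{crl:dyn}
Let $s>1/2$ and let $u(t)$ be a solution of \eqref{eq:a1} with $u(0)\in H^s_+$.
\begin{enumerate}[\rm (i)]
\item
If $u(0)\in\calT(\lambda)$ and $W_s(\lambda)<\infty$, then $u(t)$ is almost periodic in $H^s_+$.
\item
If $u(0)\in\calT(\lambda)$ and the numbers $\lambda_r^2$ are linearly independent over $\bbQ$, then
\[
c_sW_s(\lambda)\leq\limsup_{t\to\infty}\norm{u(t)}_s^2\leq C_sW_s(\lambda).
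\]
Thus $u(t)$ is unbounded in $H^s_+$ if and only if $W_s(\lambda)=\infty$.
\item
If $u(0,z)=\int(1-xz)^{-1}\dd\mu(x)$, where $\mu$ is a positive measure on $[0,1)$ with infinite support, then $\sup_t\norm{u(t)}_s^2\leq(C_s/c_s)\norm{u(0)}_s^2$.
\end{enumerate}
\end{corollary}

\subsection{Related ideas and the structure of the paper}
In Section~\ref{sec.b} we consider finitely many actions. We put $S^*$ into a form in which the angles enter only through isometric factors, and we identify the Cayley transform of the remaining part with $G$. This form is the \emph{balanced realisation} of linear systems theory \cite{Glover}. Balanced realisations, Lyapunov equations and Cauchy matrices were applied to inverse problems for Hankel operators in \cite{Ober,MPT}; see also \cite{LT}. The appearance of a second positive Hankel operator in the description of $u_+$ is close to the duality found by Pushnitski and Treil \cite{PT}. The idea of testing a torus at its positive point is already present in \cite{GG19}. The iteration in Lemma~\ref{lma:tail} is modelled on the use of weak Poincar\'e inequalities for Markov semigroups \cite{RW}.

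In Section~\ref{sec.c} we estimate a weighted eigenvalue counting function of $G$. It is a variant of the integrated density of states of \cite{PP}, with the average over a long interval of the $\xi$-axis replaced by the weight $\ee^{-\xi}$. Our potentials need not be ergodic or bounded, so we prove the required estimates directly. Theorems~\ref{thm:B} and \ref{thm:A} are proved in Sections~\ref{sec.d} and \ref{sec.e}. Geometric tori turn out to correspond to the single band periodic operator of \cite{PP}. Section~\ref{sec.f} contains two examples.

\subsection{Notation}
Inner products are linear in the first argument. We write $\norm{\cdot}_\HS$ for the Hilbert--Schmidt norm and $\chi_\Delta$ for the characteristic function of a set $\Delta$. Throughout, $\alpha=s-1/2>0$, and $C$ denotes constants that depend at most on $s$. The tails of the Fourier series of $u$ are measured by
\begin{equation}
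h_m(u)^2=\norm{S^{*m}H_u}_\HS^2=\sum_{l\geq m}(l-m+1)\abs{\widehat u(l)}^2 .
\label{eq:a9}
\end{equation}
Each $h_m$ is continuous on $H^{1/2}_+$.

\section{Tori of finite dimension}
\label{sec.b}

In this section and the next, $\lambda$ has finite length $2n$. The objects \eqref{eq:a4}--\eqref{eq:a7} are formed from this finite sequence, so $G$ is an $n\times n$ matrix.

\subsection{Separating the angles from the actions}
Let $u\in\calT(\lambda)$ and $E=\Ran H_u$. The space $E$ has dimension $n$ and contains $u=H_u1$. Since $S^*H_u=H_uS=K_u$, it is invariant under $S^*$ and contains $\Ran K_u$. Both $H_u$ and $K_u$ have rank $n$, so they are invertible on $E$ and vanish on $E^\perp$. On $E$ we define
\[
R=(H_u^2)^{1/2},\qquad Q=(K_u^2)^{1/2},\qquad J=R^{-1}H_u,\qquad J'=Q^{-1}K_u .
\]
Then $J$ and $J'$ are anti-linear isometric involutions. The first commutes with real functions of $R$, and the second with real functions of $Q$.

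We use the orthonormal basis $e_j=u_j/\norm{u_j}$ of $E$. In this basis $R=\diag(\rho_j)$ and $u$ has the coordinates $\norm{u_j}$. By \eqref{eq:a2} and the formula for the determinant of a rank one perturbation,
\begin{equation}
\prod_{k=1}^n\frac{\zeta-\sigma_k^2}{\zeta-\rho_k^2}=1+\sum_{j=1}^n\frac{\norm{u_j}^2}{\zeta-\rho_j^2}.
\label{eq:b1}
\end{equation}
So the coordinates of $u$ are determined by $\lambda$. Using \eqref{eq:a2} again, we see that $R$, $Q$ and
\[
X=Q^{1/2}R^{-1/2},\qquad B=X^*X=R^{-1/2}QR^{-1/2}
\]
are real matrices which \emph{do not depend on the angles}. The same is true of the measure
\[
\nu(\Delta)=\Tr\bigl(R\chi_\Delta(B)\bigr).
\]

\begin{lemma}\label{lma:bal}
Let $A=R^{-1/2}S^*R^{1/2}$ on $E$.
\begin{enumerate}[\rm (i)]
\item
The spectrum of $B$ lies in $(0,1)$. For $u=u_+$ we have $A=B$ and
\begin{equation}
\widehat u_+(m)=\int_0^1x^m(1-x^2)\,\dd\nu(x),\qquad m\geq0 .
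\label{eq:b2}
\end{equation}
\item
For every $u\in\calT(\lambda)$ we have $AA^*\leq B$ and $\abs{\widehat u(m)}\leq\rho_1\norm{B}^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $E$ we have $S^*=K_uH_u^{-1}=QJ'JR^{-1}$, and therefore
\begin{equation}
A=X^*Y,\qquad Y=J'XJ .
\label{eq:b3}
\end{equation}

(i) Let all angles vanish. By \eqref{eq:a3}, $J$ fixes the vectors $u_j$ and $J'$ fixes the vectors $u_j'$. Both families are bases of $E$ with real coordinates. Hence $J=J'$ is the complex conjugation of coordinates, $Y=X$ and $A=B$. Since $S^{*m}\to0$ strongly, the eigenvalues of the positive definite matrix $B$ are less than one.

Put $v=R^{-1/2}u$. By \eqref{eq:a2},
\begin{equation}
R-BRB=R^{-1/2}(R^2-Q^2)R^{-1/2}=\jap{\cdot,v}v .
\label{eq:b4}
\end{equation}
The orthogonal projection of $1$ onto $E$ is $H_u^{-1}u=R^{-1}u$. Thus
\[
\widehat u_+(m)=\jap{S^{*m}u,R^{-1}u}=\jap{B^mv,v}=\Tr\bigl(RB^m(I-B^2)\bigr),
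\]
which is \eqref{eq:b2}.

(ii) The operator $Y$ is linear and $\norm{Y}=\norm{X}=\norm{B}^{1/2}<1$. By \eqref{eq:b3}, $AA^*\leq X^*X=B$ and $\norm{A}\leq\norm{B}$. Finally,
\[
\abs{\widehat u(m)}=\abs{\jap{S^{*m}H_u1,1}}\leq\norm{S^{*m}R}=\norm{R^{1/2}A^mR^{1/2}}\leq\rho_1\norm{B}^m .\qedhere
\]
\end{proof}

\subsection{The Cayley transform of $B$}

\begin{lemma}\label{lma:cayley}
After changing the signs of some of the vectors $e_j$, we have
\[
(I+B)(I-B)^{-1}=G .
\]
In particular, $G\geq I$ and $\norm{B}=(\norm{G}-1)/(\norm{G}+1)$.
\end{lemma}
\begin{proof}
Denote the left-hand side by $Z$. By \eqref{eq:b4},
\[
ZR+RZ=2(I-B)^{-1}(R-BRB)(I-B)^{-1}=\jap{\cdot,w}w
\]
with the real vector $w=\sqrt2(I-B)^{-1}v$. Hence $Z_{jk}=w_jw_k/(\rho_j+\rho_k)$. We choose the signs so that all $w_j\geq0$. It then suffices to check that $Z_{jj}=\varkappa_j$.

We have $(Z+I)(\zeta-BR)=Z(\zeta-R)+\zeta+R$, and $BR$ is similar to $Q$. Taking determinants, we obtain two expressions for the same polynomial:
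\[
D(\zeta)=\det(Z+I)\prod_{k=1}^n(\zeta-\sigma_k)
=\sum_{T\subset\{1,\dots,n\}}\det Z_T\prod_{k\in T}(\zeta-\rho_k)\prod_{k\notin T}(\zeta+\rho_k),
\]
where $Z_T$ is the principal submatrix indexed by $T$. Only the sets not containing $j$ contribute to $D(\rho_j)$, and only those containing $j$ contribute to $D(-\rho_j)$. For $j\notin T$, Cauchy's determinant formula gives
\[
\det Z_{T\cup\{j\}}=Z_{jj}\det Z_T\prod_{k\in T}\Bigl(\frac{\rho_j-\rho_k}{\rho_j+\rho_k}\Bigr)^2 .
\]
Comparing the term $T\cup\{j\}$ in $D(-\rho_j)$ with the term $T$ in $D(\rho_j)$, we find
\[
D(-\rho_j)=-Z_{jj}\,D(\rho_j)\prod_{k\not=j}\frac{\rho_k-\rho_j}{\rho_k+\rho_j}.
\]
On the other hand, $\abs{D(-\rho_j)/D(\rho_j)}=\prod_k\abs{(\rho_j+\sigma_k)/(\rho_j-\sigma_k)}$. Since $Z_{jj}>0$, it follows that $Z_{jj}=\varkappa_j$.
\end{proof}

\subsection{The tails of the Fourier series}
For $y>0$ we define the \emph{weighted counting function}
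\begin{equation}
N(y)=\Tr\bigl(R\chi_{[y,\infty)}(G)\bigr)=\nu\bigl(\bigl[\tfrac{y-1}{y+1},1\bigr]\bigr).
\label{eq:b5}
\end{equation}
It is non-increasing, and $N(y)=\Tr R$ for $y\leq1$. By \eqref{eq:b2}, it describes the positive point. The next lemma shows that it controls all the other points too.

\begin{lemma}\label{lma:tail}
For every $u\in\calT(\lambda)$, every $d\geq1$ and every integer $k\geq0$,
\[
h_{2^{k+1}}(u)\leq\sum_{l=0}^k\ee^{-d(k-l)}N(2^{l-1}/d).
\]
\end{lemma}
\begin{proof}
Let $P_m=A^{*m}RA^m$ and $q_m=\Tr P_m$. Since $\jap{P_mf,f}=\norm{S^{*m}R^{1/2}f}^2$, we have
\[
0\leq P_m\leq R,\qquad q_m=\norm{S^{*m}R^{1/2}}_\HS^2 .
\]
Extending $R$ and $J$ by zero to $E^\perp$, we can write
\[
S^{*2m}H_u=S^{*m}H_uS^m=(S^{*m}R^{1/2})J(S^{*m}R^{1/2})^* .
\]
Therefore $h_{2m}(u)\leq q_m$.

Let $y\geq1$. By Lemma~\ref{lma:cayley},
\[
I-B=2(G+I)^{-1}\geq y^{-1}\bigl(I-\chi_{[y,\infty)}(G)\bigr).
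\]
Using Lemma~\ref{lma:bal}(ii) and then $P_m\leq R$, we obtain
\[
q_{m+1}=\Tr(P_mAA^*)\leq\Tr(P_mB)\leq q_m-y^{-1}\bigl(q_m-N(y)\bigr).
\]
In other words, $q_{m+1}-N(y)\leq(1-1/y)(q_m-N(y))$. After $m$ steps this gives
\begin{equation}
q_{2m}\leq N(y)+\ee^{-m/y}q_m .
\label{eq:b6}
\end{equation}
For $0<y<1$, \eqref{eq:b6} holds as well, since then $N(y)=\Tr R\geq q_{2m}$. We take $m=2^{k-1}$ and $y=m/d$, and use induction in $k$, starting from $q_1\leq\Tr R=N(1/(2d))$. This yields the stated bound for $q_{2^k}$, and hence for $h_{2^{k+1}}(u)$.
\end{proof}

\section{The weighted counting function}
\label{sec.c}

Here we estimate $N(y)$ from both sides in terms of the numbers $\Lambda_i$. The special form \eqref{eq:a4} of the couplings plays no role in this section.

\subsection{An estimate for eigenvectors}

\begin{lemma}\label{lma:eig}
Let $c$ be a real eigenvector of $G$ with the eigenvalue $y>0$. Then
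\[
\rho_jc_j^2\leq\frac{4\varkappa_j}{y}\jap{Rc,c},\qquad j=1,\dots,n .
\]
\end{lemma}
\begin{proof}
Put $w_k=\sqrt{2\varkappa_k\rho_k}$ and
\[
F(\zeta)=\sum_k\frac{w_kc_k}{\zeta+\rho_k},\qquad F_\infty=\sum_kw_kc_k .
\]
The eigenvalue equation reads $w_jF(\rho_j)=yc_j$. The rational function $F(\zeta)F(-\zeta)$ is even and vanishes at infinity. Its poles are simple, and its residue at $-\rho_k$ is $w_kc_kF(\rho_k)=yc_k^2$. Hence
\begin{equation}
F(\zeta)F(-\zeta)=\sum_k\frac{2y\rho_kc_k^2}{\rho_k^2-\zeta^2}.
\label{eq:c1}
\end{equation}
Letting $\zeta\to\infty$, we find $F_\infty^2=2y\jap{Rc,c}>0$.

Let $r_1>\dots>r_p$ be those $\rho_k$ for which $c_k\not=0$. Then
\[
F(\zeta)=\frac{F_\infty}{\zeta+r_p}\prod_{l=1}^{p-1}\frac{\zeta-z_l}{\zeta+r_l}
\]
with some complex numbers $z_l$. As a function of $\zeta^2$, the right-hand side of \eqref{eq:c1} has a zero in each of the $p-1$ intervals $(r_{l+1}^2,r_l^2)$. These zeros must be the numbers $z_l^2$, so after relabelling we have $\abs{z_l}<r_l$. It follows that $\abs{F(\zeta)}\leq\abs{F_\infty}/\zeta$ for $\zeta>0$. Therefore
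\[
y^2c_j^2=w_j^2F(\rho_j)^2\leq\frac{2\varkappa_j\rho_j\cdot2y\jap{Rc,c}}{\rho_j^2},
\]
as required.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lma:low}
If $I_i$ is non-empty, then $N(\Lambda_i/4)\geq2^{-i-5}$.
\end{lemma}
\begin{proof}
Let $c$ run over a real orthonormal eigenbasis of $G=LL^*$, with eigenvalues $y_c$. Then $f_c=y_c^{-1/2}L^*c$ runs over an orthonormal eigenbasis of $\bH=L^*L$ in $\Ran\bH$, and $Lf_c=y_c^{1/2}c$. By Lemma~\ref{lma:eig},
\[
\abs{\jap{f_c,\phi_j}}^2=y_cc_j^2/\varkappa_j\leq4\jap{Rc,c}/\rho_j .
\]
Let $y=\Lambda_i/4$ and $P=\chi_{[y,\infty)}(\bH)$. Summing over $y_c\geq y$, we get $\norm{P\phi_j}^2\leq4N(y)/\rho_j$.

Suppose $N(y)<2^{-i-5}$. Then $\norm{P\phi_j}^2<1/4$ for all $j\in I_i$. Fix $k\in I_i$ and put $f=(I-P)\phi_k$. For $j\in I_i$ we have $\jap{\phi_k,\phi_j}\geq2\sqrt2/3$, and so
\[
\abs{\jap{f,\phi_j}}\geq\frac{2\sqrt2}{3}-\frac14>\frac12 .
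\]
Consequently,
\[
y\geq\jap{\bH f,f}\geq\sum_{j\in I_i}\varkappa_j\abs{\jap{f,\phi_j}}^2>\Lambda_i/4,
\]
which is a contradiction.
\end{proof}

\subsection{The upper bound}
We denote $M_i=\sum_{l\leq i}\Lambda_l$.

\begin{lemma}\label{lma:up}
For $0<a\leq1$ and $y>0$,
\[
N(y)\leq\frac{2}{1-9^{-a}}\sum_{i:\,M_i>y/8}2^{-i}(M_i/y)^a .
\]
\end{lemma}
\begin{proof}
The sum of the couplings over all blocks $I_i$ with $M_i\leq y/8$ is at most $y/8$. By Lemma~\ref{lma:eig}, for a real eigenvector $c$ with eigenvalue at least $y$, these blocks contribute at most one half of the sum $\jap{Rc,c}=\sum_j\rho_jc_j^2$. Let $\Pi_i$ be the coordinate projection onto $I_i$. We conclude that
\begin{equation}
N(y)\leq2\sum_{i:\,M_i>y/8}2^{-i}\Tr\bigl(\Pi_i\chi_{[y,\infty)}(G)\bigr)\leq2y^{-a}\sum_{i:\,M_i>y/8}2^{-i}\Tr(\Pi_iG^a).
\label{eq:c2}
\end{equation}
By Jensen's inequality, $\jap{G^af,f}\leq\jap{Gf,f}^a$ for unit vectors $f$. Applying this to an eigenbasis of $\Pi_iG\Pi_i$ in $\Ran\Pi_i$, we find $\Tr(\Pi_iG^a)\leq\Tr(\Pi_iG\Pi_i)^a$.

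The non-zero eigenvalues of $\Pi_iG\Pi_i$ are those of the operator
\[
\bH_i=\sum_{j\in I_i}\varkappa_j\jap{\cdot,\phi_j}\phi_j .
\]
After a unitary dilation of $L^2(\bbR_+)$, we may assume that $1/2<\rho_j\leq1$ in this sum. The coefficients of $\phi_j$ in the orthonormal basis of Laguerre functions $\sqrt2\,\ee^{-t}L_k(2t)$ are
\[
\frac{2\sqrt{\rho_j}}{\rho_j+1}\Bigl(\frac{\rho_j-1}{\rho_j+1}\Bigr)^k,\qquad k\geq0 .
\]
So the distance from $\phi_j$ to the span of the first $l$ of these functions is at most $3^{-l}$. By the min-max principle, the $(l+1)$-th eigenvalue of $\bH_i$ is at most $9^{-l}\Lambda_i$. Thus $\Tr(\Pi_iG^a)\leq\Lambda_i^a/(1-9^{-a})$. It remains to substitute this into \eqref{eq:c2} and to use $\Lambda_i\leq M_i$.
\end{proof}

\section{Sobolev regularity}
\label{sec.d}

\subsection{Passing to infinitely many actions}
From now on $\lambda$ is infinite. The objects corresponding to $\{\lambda_r\}_{r\leq2n}$ carry the superscript $(n)$. All factors in \eqref{eq:a4} exceed one, so
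\begin{equation}
\varkappa_j^{(n)}\nearrow\varkappa_j,\qquad\Lambda_i^{(n)}\nearrow\Lambda_i,\qquad G^{(n)}_{jk}\nearrow G_{jk}\qquad\text{as }n\to\infty .
\label{eq:d1}
\end{equation}

\begin{lemma}\label{lma:lim}
We have $\widehat u_+(m)\geq0$ for all $m$ and
\begin{equation}
\sum_{m=0}^\infty\widehat u_+(2m)=\sum_{j=1}^\infty\rho_j .
\label{eq:d2}
\end{equation}
Suppose that this sum is finite. Then a subsequence of $\nu^{(n)}$ converges weakly to a measure $\nu$ on $[0,1]$, which satisfies \eqref{eq:b2} and $\nu(\{1\})=0$. The function $N(y)=\nu([\frac{y-1}{y+1},1])$ satisfies $N(y)\geq\limsup N^{(n)}(y)$ along this subsequence, and
\begin{equation}
N(y)\geq2^{-i-5}\quad\text{whenever}\quad0<y<\Lambda_i/4 .
\label{eq:d3}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:b2} and Proposition~\ref{prp:GG}(ii), the matrix $\{\widehat u_+(l+m)\}$ has non-negative entries and is positive semi-definite. Its square is $H_{u_+}^2$, so its non-zero eigenvalues are $\rho_j$. Computing its trace, we get \eqref{eq:d2}.

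The masses of $\nu^{(n)}$ are $\sum_{j\leq n}\rho_j$. If they are bounded, a subsequence converges weakly to a measure $\nu$ on $[0,1]$ of mass $\sum\rho_j$, and \eqref{eq:b2} passes to the limit. Summing \eqref{eq:b2} over even $m$ and using \eqref{eq:d2}, we find $\nu([0,1))=\sum\rho_j$. Hence $\nu(\{1\})=0$. The inequality $N(y)\geq\limsup N^{(n)}(y)$ holds because the interval in \eqref{eq:b5} is closed. Together with Lemma~\ref{lma:low} and \eqref{eq:d1}, it gives \eqref{eq:d3}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}: the lower bound}
If $\sum\rho_j=\infty$, then by \eqref{eq:d2} the Fourier coefficients of $u_+$ are not summable. So $\norm{u_+}_s=\infty$ and there is nothing to prove.

Let $\sum\rho_j<\infty$. By \eqref{eq:d3}, summing a geometric progression, we have
\[
\sum_{i:\,\Lambda_i>4y}4^{-i}\leq CN(y)^2 .
\]
We multiply by $y^{2\alpha-1}$ and integrate. Since $2\alpha=2s-1$, this gives
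\begin{equation}
W_s(\lambda)\leq C\int_0^\infty N(y)^2y^{2\alpha-1}\dd y .
\label{eq:d4}
\end{equation}
Put $t_m=\sum_{l\geq m}\widehat u_+(l)$. By \eqref{eq:b2} and $\nu(\{1\})=0$,
\[
\int_0^1x^m\dd\nu(x)=\sum_{l\geq0}\widehat u_+(m+2l)\leq t_m .
\]
Thus $N(y)\leq t_0$ for all $y$. For $y\geq3$ we have $(\frac{y-1}{y+1})^y\geq\frac18$, and so $N(y)\leq8t_{\lfloor y\rfloor}$. Now \eqref{eq:d4} and Hardy's inequality for tail sums, valid for $\alpha>0$, yield
\[
W_s(\lambda)\leq C\sum_{m\geq0}(m+1)^{2\alpha-1}t_m^2\leq C\sum_{m\geq0}(m+1)^{2\alpha+1}\widehat u_+(m)^2=C\norm{u_+}_s^2 .
\]

\subsection{Proof of Theorem~\ref{thm:B}: the upper bound}
Assume $W_s(\lambda)<\infty$. Put $a=\min\{1,\alpha/2\}$ and
\[
N_*(y)=\sum_if_i(y),\qquad f_i(y)=2^{-i}(M_i/y)^a\chi_{(0,8M_i)}(y),
\]
where $M_i$ is formed from the infinite sequence $\lambda$. The function $N_*$ is non-increasing. By Lemma~\ref{lma:up} and \eqref{eq:d1}, we have $N^{(n)}\leq CN_*$ for all $n$. Let us check that
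\begin{equation}
\int_0^\infty N_*(y)^2y^{2\alpha-1}\dd y\leq CW_s(\lambda).
\label{eq:d5}
\end{equation}
Denote $x_i=2^{-i}M_i^\alpha$ and $\theta=a/\alpha\leq1/2$. For $i\leq l$ we have $M_i\leq M_l$, and so
\begin{align*}
\int_0^\infty f_i(y)f_l(y)y^{2\alpha-1}\dd y&=C2^{-i-l}M_i^{2\alpha-a}M_l^a\\
&=C2^{-(1-\theta)(l-i)}x_i^{2-\theta}x_l^\theta\leq C2^{-(l-i)/2}(x_i^2+x_l^2).
\end{align*}
Hence the integral in \eqref{eq:d5} is at most $C\sum x_i^2$. Next, $M_i\leq C\max_{l\leq i}2^{(i-l)/(2\alpha)}\Lambda_l$, and therefore
\[
\sum_ix_i^2\leq C\sum_i4^{-i}\sum_{l\leq i}2^{i-l}\Lambda_l^{2\alpha}=2C\,W_s(\lambda).
\]
This proves \eqref{eq:d5}.

Let $d=\alpha+1$, so that $2^\alpha\ee^{-d}<1$, and put
\[
\omega_k=\sum_{l=0}^k\ee^{-d(k-l)}N_*(2^{l-1}/d).
\]
By Young's inequality for convolutions, the monotonicity of $N_*$ and \eqref{eq:d5},
\begin{equation}
\sum_{k\geq0}4^{\alpha k}\omega_k^2\leq C\sum_{l\geq0}4^{\alpha l}N_*(2^{l-1}/d)^2\leq CW_s(\lambda).
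\label{eq:d6}
\end{equation}

Now let $u\in\calT(\lambda)$. We apply Lemma~\ref{lma:tail} to $u^{(n)}$ and let $n\to\infty$. This gives $h_{2^{k+1}}(u)\leq C\omega_k$. By \eqref{eq:a9}, it follows that
\begin{equation}
\sum_{2^{k+2}\leq m<2^{k+3}}(m+1)^{2s}\abs{\widehat u(m)}^2\leq C4^{\alpha k}\omega_k^2,\qquad k\geq0 .
\label{eq:d7}
\end{equation}
For $m<4$ we use $\abs{\widehat u(m)}\leq\rho_1\leq N^{(n)}(1/(2d))\leq C\omega_0$. Summing over $k$ and using \eqref{eq:d6}, we obtain $\norm{u}_s^2\leq CW_s(\lambda)$.

The right-hand side of \eqref{eq:d7} is summable and independent of $u$. Hence the topologies of $H^{1/2}_+$ and $H^s_+$ coincide on $\calT(\lambda)$, and the torus is compact in $H^s_+$ by Proposition~\ref{prp:GG}(i). This proves Theorem~\ref{thm:B}. \qed

\subsection{Proof of Corollary~\ref{crl:exp}}
If the couplings are infinite, both sides equal $1/2$, so assume that they are finite. For non-empty $I_i$, let $m_i=\max_{j\in I_i}\varkappa_j$. For distinct $j,k\in I_i$ we have $\rho_j+\rho_k\geq3\abs{\rho_j-\rho_k}$. Hence $m_i\geq3^{\#I_i-1}$ and
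\[
m_i\leq\Lambda_i\leq m_i(1+\log m_i).
\]
Let $\alpha_*$ be the lower limit in the statement. If $\alpha<\alpha'<\alpha_*$, then $\Lambda_i=O(2^{i/\alpha'})$ as $i\to\infty$, and so $W_s(\lambda)<\infty$. If $\alpha>\alpha_*$, then $\rho_j\varkappa_j^\alpha\geq1$ for infinitely many $j$, and so $W_s(\lambda)=\infty$. \qed

\subsection{Proof of Corollary~\ref{crl:dyn}}
(i) We have just seen that $u$ depends on its angles continuously in $H^s_+$. By Proposition~\ref{prp:GG}(iii), the angles undergo a linear flow on a compact abelian group. This gives almost periodicity.

(ii) By Kronecker's theorem, there are times $t_k\to\infty$ along which every angle tends to zero. Then $u(t_k)\to u_+$ in $H^{1/2}_+$, and $\liminf\norm{u(t_k)}_s\geq\norm{u_+}_s$ by Fatou's lemma. Both inequalities now follow from Theorem~\ref{thm:B}.

(iii) It suffices to check that $u=u(0)$ is the positive point of a torus. The real matrices $\Gamma=\{\widehat u(l+m)\}$ and $S^*\Gamma$ are positive semi-definite of infinite rank, and their squares are $H_u^2$ and $K_u^2$. Suppose that one of these squares has an eigenvector $f\perp u$ with an eigenvalue $\rho^2>0$. By \eqref{eq:a2}, $f$ is an eigenvector of both. So $\Gamma f=\rho f=S^*\Gamma f$ and $S^*f=f$, which is impossible.

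It follows that all positive eigenvalues are simple. Moreover, $H_u^2$ and $K_u^2$ have no common positive eigenvalue, since the corresponding eigenvectors $e$, $f$ would satisfy $\jap{e,u}\jap{u,f}=0$ by \eqref{eq:a2}. By the min-max principle, the eigenvalues therefore interlace strictly, and $u$ lies on a torus. The vectors $u_j$, $u_j'$ have real Fourier coefficients, so by positivity all angles in \eqref{eq:a3} vanish. \qed

\section{Analytic regularity}
\label{sec.e}

\subsection{Comparison with a periodic operator}
We will use the classical identities of Gauss and Jacobi: for $0<\gamma<1$,
\begin{equation}
\prod_{m=1}^\infty\frac{1-\gamma^m}{1+\gamma^m}=\vartheta(-\gamma),\qquad\sum_{m\in\bbZ}\frac{2}{\gamma^m+\gamma^{-m}}=\vartheta(\gamma)^2 .
\label{eq:e1}
\end{equation}

\begin{lemma}\label{lma:per}
If $\lambda_{r+1}\leq\gamma\lambda_r$ for all $r$, then $\norm{G}\leq\vartheta(\gamma)^2/\vartheta(-\gamma)^2$, with equality for $\lambda_r=\gamma^r$. Conversely, if $\sup_j\varkappa_j<\infty$, then \eqref{eq:a8} holds.
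\end{lemma}
\begin{proof}
For each $m\geq1$, the product \eqref{eq:a4} has at most two factors with $\abs{r-(2j-1)}=m$. Each of them is at most $(1+\gamma^m)/(1-\gamma^m)$. Hence $\varkappa_j\leq\vartheta(-\gamma)^{-2}$. Also $\abs{\xi_j-\xi_k}\geq2\abs{j-k}\log(1/\gamma)$, and so
\begin{equation}
0<G_{jk}\leq\frac1{\vartheta(-\gamma)^2}\,\frac{2}{\gamma^{j-k}+\gamma^{k-j}} .
\label{eq:e2}
\end{equation}
The Schur test and \eqref{eq:e1} give the upper bound on $\norm{G}$.

If $\lambda_r=\gamma^r$, then $\varkappa_j\to\vartheta(-\gamma)^{-2}$, and $G_{j+l,k+l}$ tends to the right-hand side of \eqref{eq:e2} as $l\to\infty$. Consider the unit vector which is constant on $\{l+1,\dots,l+p\}$ and zero elsewhere. Evaluating the quadratic form of $G$ on it and letting first $l\to\infty$ and then $p\to\infty$, we obtain equality.

The last statement follows from the inequalities
\[
\varkappa_j\geq\frac{\rho_j+\sigma_j}{\rho_j-\sigma_j},\qquad\varkappa_{j+1}\geq\frac{\sigma_j+\rho_{j+1}}{\sigma_j-\rho_{j+1}}.\qedhere
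\]
\end{proof}

\begin{remark}
The right-hand side of \eqref{eq:e2} is $2\vartheta(-\gamma)^{-2}$ times the Gram matrix of the single band operator of \cite[Section 9.2]{PP}, with the period $2\log(1/\gamma)$. The upper edge of that band is $E_{\max}=\vartheta(\gamma)^2/2$. Thus the radius of analyticity of a geometric torus is determined by a band edge of a periodic Hankel operator.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:A}}
By \eqref{eq:d1} and the positivity of the entries, $\norm{G^{(n)}}\leq\norm{G}$. So $\norm{B^{(n)}}\leq b(\lambda)$ by Lemma~\ref{lma:cayley}. Applying Lemma~\ref{lma:bal}(ii) to $u^{(n)}$ and letting $n\to\infty$, we obtain the estimate in (i).

Let $x_0=\limsup_m\widehat u_+(m)^{1/m}$. We know that $x_0\leq b(\lambda)\leq1$. To prove that $x_0=b(\lambda)$, we may assume $x_0<1$. Then the sum \eqref{eq:d2} is finite, and by \eqref{eq:b2} the measure $\nu$ of Lemma~\ref{lma:lim} is supported in $[0,x_0]$. In other words,
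\[
N(y)=0\quad\text{for}\quad y>y_0=\frac{1+x_0}{1-x_0}.
\]
By \eqref{eq:d3}, $\Lambda_i\leq4y_0$ for all $i$. So the couplings are bounded, and $G$ is bounded by Lemma~\ref{lma:per}.

Let $y>y_0$ and let $f\in\ell^2$ be a finitely supported unit vector. For large $n$, we have
\[
\jap{G^{(n)}f,f}\leq y+\norm{G}\,\norm{\chi_{[y,\infty)}(G^{(n)})f}^2\leq y+\norm{G}\,N^{(n)}(y)\sum_j\abs{f_j}^2/\rho_j,
\]
because $N^{(n)}(y)$ is the square of the Hilbert--Schmidt norm of $\chi_{[y,\infty)}(G^{(n)})(R^{(n)})^{1/2}$. Along the subsequence of Lemma~\ref{lma:lim}, $N^{(n)}(y)\to0$. Hence $\jap{Gf,f}\leq y$. It follows that $\norm{G}\leq y_0$, i.e. $b(\lambda)\leq x_0$. This proves (i).

By (i), the torus consists of analytic functions if and only if $G$ is bounded. Since $G_{jj}=\varkappa_j$, Lemma~\ref{lma:per} shows that this is equivalent to \eqref{eq:a8}. The same lemma gives (iii). \qed

\section{Two examples}
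\label{sec.f}

\subsection{Stretched exponential actions}
Let $\lambda_r=\exp(-cr^p)$ with $c>0$ and $p>0$. By Theorem~\ref{thm:A}, the torus consists of analytic functions exactly when $p\geq1$. Let $p<1$ and $r=2j-1$. Then
\[
\log\varkappa_j=\sum_{l\not=r}g(cl^p-cr^p),\qquad g(x)=\log\coth\frac{\abs{x}}2,\qquad\int_{-\infty}^\infty g(x)\dd x=\frac{\pi^2}2 .
\]
The terms with $l>2r$ contribute $o(1)$ as $r\to\infty$. For $l\leq2r$ we have $c\abs{l^p-r^p}\geq\tau_r\abs{l-r}/2$, where $\tau_r=cpr^{p-1}\to0$ is the local mesh. By dominated convergence, the Riemann sums $\tau_r\log\varkappa_j$ tend to $\pi^2/2$. Hence
\[
\frac{\log(1/\rho_j)}{\log\varkappa_j}\sim\frac{2pc^2}{\pi^2}\,r^{2p-1}.
\]
Corollary~\ref{crl:exp} now exhibits a transition at $p=1/2$:
\begin{itemize}
\item
if $p>1/2$, the torus consists of smooth functions;
\item
if $p=1/2$, it lies in $H^s_+$ for $s<\frac12+\frac{c^2}{\pi^2}$ and does not for $s>\frac12+\frac{c^2}{\pi^2}$;
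\item
if $p<1/2$, it does not lie in $H^s_+$ for any $s>1/2$.
\end{itemize}

\subsection{A torus without regular points}
If $\calT(\lambda)$ contains a smooth function, then $\sum\lambda_r^p<\infty$ for all $p>0$, see \cite[Chapter 6]{Peller}. The converse is false, even for exponentially decaying actions.

\begin{proposition}
Let $\rho_j=2^{-j}$ and $\sigma_j^2=(1-\eps_j)\rho_j^2$, where $\eps_j=4^{-j^2}$. Then $\calT(\lambda)\cap H^s_+=\varnothing$ for all $s>1/2$.
\end{proposition}
\begin{proof}
First let $u$ be a point of the torus with the actions $\{\lambda_r\}_{r\leq2n}$, and let $j\leq n$. Taking residues in \eqref{eq:b1}, we find
\[
\norm{u_j}^2=\eps_j\rho_j^2\prod_{k\not=j}\Bigl(1+\frac{\eps_k\rho_k^2}{\rho_j^2-\rho_k^2}\Bigr)\leq C\eps_j\rho_j^2 .
\]
By \eqref{eq:a2} and $\norm{u}\leq\rho_1<1$, it follows that $\norm{(K_u^2-\rho_j^2)e_j}\leq C\sqrt{\eps_j}\rho_j$. For $k\not=j$ we have $\abs{\sigma_k^2-\rho_j^2}\geq\frac34\rho_j^2$. So the projection $f$ of $e_j$ onto the line $\Ker(K_u^2-\sigma_j^2)$ satisfies $\norm{e_j-f}\leq C\sqrt{\eps_j}/\rho_j$.

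Now $K_uf$ is a unimodular multiple of $\sigma_jf$, while $K_ue_j=S^*H_ue_j$ is a unimodular multiple of $\rho_jS^*e_j$. Since $\norm{K_u}\leq1$, for some $\abs{\omega}=1$ we get
\[
\norm{S^*e_j-\omega e_j}\leq\eta_j,\qquad\eta_j=C\sqrt{\eps_j}/\rho_j^2=C2^{2j-j^2}.
\]
Consequently, $\norm{S^{*m}e_j}\geq1-m\eta_j$, and
\[
h_m(u)\geq\norm{S^{*m}H_ue_j}\geq2^{-j-1}\quad\text{for}\quad m\leq1/(2\eta_j).
\]
By Proposition~\ref{prp:GG}(ii), this inequality holds for all $u\in\calT(\lambda)$ and all $j$. It is incompatible with the bound $h_m(u)\leq(m+1)^{-\alpha}\norm{u}_s$ unless $\norm{u}_s=\infty$.
\end{proof}

\section{Conclusion and open questions}

The regularity of a torus is governed by the positive Hankel operator \eqref{eq:a5}. The torus is analytic exactly when this operator is bounded, and its norm gives the radius of analyticity. The largest Sobolev norm on the torus is determined, up to a constant, by the local masses $\Lambda_i$ of the potential.

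Several questions are not settled here. When the frequencies $\lambda_r^2$ are rationally dependent, an orbit fills only a part of the torus. The condition $W_s(\lambda)<\infty$ is then sufficient for its boundedness in $H^s_+$, but we have no criterion. We have not considered multiple singular values, for which the angles are replaced by Blaschke products \cite{GG17}. We also do not know which tori contain at least one smooth function. Finally, it would be interesting to decide whether $\norm{u}_s\leq\norm{u_+}_s$ holds on every torus with constant one.

\begin{thebibliography}{99}

\bibitem{GG10}
P.~G\'erard, S.~Grellier,
\emph{The cubic Szeg\H{o} equation,}
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 761--810.

\bibitem{GG12}
P.~G\'erard, S.~Grellier,
\emph{Invariant tori for the cubic Szeg\H{o} equation,}
Invent. Math. \textbf{187} (2012), 707--754; arXiv:1011.5479.

\bibitem{GG17}
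P.~G\'erard, S.~Grellier,
\emph{The cubic Szeg\H{o} equation and Hankel operators,}
Ast\'erisque \textbf{389} (2017); theorem numbers as in arXiv:1508.06814.

\bibitem{GG19}
P.~G\'erard, S.~Grellier,
\emph{Generic colourful tori and inverse spectral transform for Hankel operators,}
Tunisian J. Math. \textbf{1} (2019), 347--372; theorem numbers as in arXiv:1712.02073.

\bibitem{GGT}
P.~G\'erard, Y.~Guo, E.~S.~Titi,
\emph{On the radius of analyticity of solutions to the cubic Szeg\H{o} equation,}
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 97--108.

\bibitem{Glover}
K.~Glover,
\emph{All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds,}
Internat. J. Control \textbf{39} (1984), 1115--1193.

\bibitem{LT}
Z.~Liang, S.~Treil,
\emph{A dynamical system approach to the inverse spectral problem for Hankel operators: a model case,}
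arXiv:2203.10650.

\bibitem{MPT}
A.~V.~Megretski\u{\i}, V.~V.~Peller, S.~R.~Treil,
\emph{The inverse spectral problem for self-adjoint Hankel operators,}
Acta Math. \textbf{174} (1995), 241--309.

\bibitem{Ober}
R.~Ober,
\emph{A note on a system theoretic approach to a conjecture by Peller--Khrushchev,}
Systems Control Lett. \textbf{8} (1987), 303--306.

\bibitem{PP}
L.~Pastur, A.~Pushnitski,
\emph{Ergodic Hankel operators,}
arXiv preprint, September 2025.

\bibitem{Peller}
V.~V.~Peller,
\emph{Hankel operators and their applications,}
Springer, 2003.

\bibitem{PT}
A.~Pushnitski, S.~Treil,
\emph{Inverse spectral problems for positive Hankel operators,}
arXiv preprint, 2025.

\bibitem{RW}
M.~R\"ockner, F.-Y.~Wang,
\emph{Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups,}
J. Funct. Anal. \textbf{185} (2001), 564--603.

\end{thebibliography}
\end{document}
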